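# Exact Minimax Constants for Distributed Nonparametric Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risk, including its leading constant, for estimating a function in a Sobolev ellipsoid when the data are held by $m$ machines that send $b$ bits each. For $b\to\infty$ and arbitrary $m$, the risk is asymptotic to the value of an explicit variational problem. One round of communication attains this value, and no interactive protocol with the same total budget improves on it. In each of the three known rate regimes we obtain the constant for every $b\ge1$, including one bit per machine. The main tool is an aggregation rule that removes the shrinkage of each local estimate and then applies a single global shrinkage.

## 1. Introduction

Large data sets are often stored on many machines, and moving them is expensive. In the divide-and-conquer approach, each machine summarizes its own data and a server combines the summaries. When the summaries are limited to a fixed number of bits, some accuracy is lost, and one would like to know exactly how much.

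Without constraints, Pinsker's theorem [10] gives the minimax risk over a Sobolev ellipsoid together with its leading constant. Zhu and Lafferty [18] extended it to one machine with a bit budget and raised the extension to several machines. For several machines, the results so far concern rates. Three regimes were identified in [13, 19], up to logarithmic factors. Later work sharpened the rates and treated adaptation and other sampling models [1, 4, 16, 17]. To our knowledge, the constant has not been found for any $m\ge2$ in the range where the budget affects it. What replaces Pinsker's constant? Can it be attained without interaction? How much is one bit per machine worth?

We answer these questions in the white noise model of [19]. The closest earlier result is a lower bound in that paper, derived from the Gaussian CEO problem of information theory [6, 9, 15] and used there to obtain rates. We show that this bound, optimized over the prior, is attained in one round whenever $b\to\infty$, and that it also binds interactive protocols. For one bit per machine it need not be attained, and we find the constant that replaces it.

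The CEO coding theorem does not give this directly. Its codes are built for a known Gaussian source and a fixed number of encoders. Here the signal is an arbitrary point of an ellipsoid, $m$ may diverge, and a machine may be unable even to detect the coefficients it must describe.

We overcome this with the aggregation idea of Shang, Hao and Cheng [12]. They tune each local prior to the full data set, average the local posterior means, and multiply each Fourier coefficient by the ratio of the global shrinkage factor to the local one. Their paper has no bit constraint. We observe that a randomly rotated quantizer also acts on a weak signal as a known shrinkage, so the same correction applies. With weights taken from a saddle point, it is exactly minimax whenever the local signal is weak. When the local signal is not weak, the machines can agree on its size without communicating, and CEO codes become usable.

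Section 2 illustrates the procedure with one bit per machine. Section 3 sets up the general problem, and Section 4 states the main results. All proofs are in the Appendix.

## 2. Aggregation from One Bit per Machine: An Illustration

This section is informal. Its conclusion is a special case of Theorem 4.3.

### 2.1 Model

Machine $j=1,\dots,m$ observes
$$X_{jk}=\theta_k+n^{-1/2}Z_{jk},\qquad k\ge1,\tag{2.1}$$
where the $Z_{jk}$ are independent standard normal variables. The $\theta_k$ are the Fourier coefficients of the unknown function, and $N=mn$ is the total sample size. For fixed $\alpha,L>0$ we assume
$$\theta\in\Theta=\Big\{\theta:\ \sum_k k^{2\alpha}\theta_k^2\le L\Big\}.$$

### 2.2 Aggregation procedure

Split the frequencies into blocks. Consider a block $G$ of size $d$, served by $M$ machines, with a working prior $\theta_G\sim N(0,tI_d)$ for which $nt$ is small.

1. *Local step.* Machine $j$ sends $s_j=\operatorname{sign}\langle u_j,X_{j,G}\rangle$, where $u_j$ is a shared random unit vector. The posterior mean given this bit is $\breve\theta_j=t\{2/(\pi(t+1/n))\}^{1/2}s_ju_j$. Its expectation is close to $a_1\theta_G$, with $a_1=2nt/(\pi d)$.

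2. *Aggregation.* As in [12], replace the local shrinkage by the global one:
$$\hat\theta_G=\frac{a_M}{a_1}\cdot\frac1M\sum_j\breve\theta_j,\qquad a_M=\frac{Ma_1}{1+Ma_1}.$$
The risk per coordinate is about $(1-a_M)^2\|\theta_G\|^2/d+a_M^2/p$, where $p=2nM/(\pi d)$.

3. *Allocation.* For a block near frequency $x$, choose $t$ and $M$ so that $a_M=(1-(x/x_0)^\alpha)_+$ and $p\propto a_M$. Then optimize the cutoff $x_0$.

The lowest frequencies need separate treatment, at negligible cost. For $\alpha=1$ and $m\gg n^{1/3}$, the resulting maximal risk is asymptotic to $(\pi L/(2N))^{1/2}$. No protocol with one bit per machine does better.

## 3. A General Framework

Throughout, $n\ge1$ and the integers $m,b\ge1$ vary along a sequence with $N\to\infty$ and $mb\to\infty$. Logarithms are natural. Protocols may use private and shared randomness, as does the protocol of [19].

In a *one-round protocol*, each machine sends at most $b$ bits computed from its own data. In a *blackboard protocol*, the machines write bits on a public board, and the board determines who writes next. Each bit may depend on the board and on the writer's data, and at most $mb$ bits are written in total. Let $R$ and $R^{\rm bb}$ denote
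$$\inf\ \sup_{\theta\in\Theta}E_\theta\|\hat\theta-\theta\|^2$$
over these two classes. Clearly $R^{\rm bb}\le R$.

Two quantities describe the answer. The first is
$$V=\sup_t\ \inf_p\ \int_0^\infty\frac{t(x)}{1+t(x)p(x)}\,dx.\tag{3.1}$$
The supremum is over measurable $t\ge0$ with $\int x^{2\alpha}t(x)\,dx\le L$. The infimum is over measurable $p$ with $0\le p<N$ and
$$\int_0^\infty\Big\{\frac12\log(1+tp)-\frac m2\log\Big(1-\frac pN\Big)\Big\}dx\le mb\log2.\tag{3.2}$$
Here $t(x)$ is the prior variance at frequency $x$, and $p(x)$ is the precision delivered to the server. The integrand in (3.2) is the CEO sum rate.

The second is the largest variance that $b$ bits can explain in a standard Gaussian vector:
$$J_b=\sup_{d\ge1}\ \sup_{Q:\mathbb R^d\to\{0,1\}^b}E\big\|E[Z\mid Q(Z)]\big\|^2,\qquad Z\sim N(0,I_d).$$
This is the trace of a quantized Fisher information, as studied in [2]. It satisfies
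$$J_1=2/\pi,\qquad 2b/\pi\le J_b\le2b\log2,\qquad J_b\sim2b\log2\quad(b\to\infty).\tag{3.3}$$

## 4. Main Results

### 4.1 Aggregation of quantized local estimates

Let $S$ be uniform on the sphere of radius $\sqrt d$ in $\mathbb R^d$, $d\ge2$, and let $Q$ map this sphere to $\{0,1\}^c$. Define the centroids $\mu_h=E[S\mid Q(S)=h]$ and the *gain* $g=E\|\mu_{Q(S)}\|^2$, assumed positive.

Suppose $M$ machines observe independent $W_j\sim N(\vartheta,vI_d)$, and put $t=\|\vartheta\|^2/d$. Machine $j$ sends $h_j=Q(\sqrt d\,O_jW_j/\|W_j\|)$, where the $O_j$ are shared independent Haar orthogonal matrices. The server undoes the local shrinkage and averages:
$$\bar Y=\frac{\sqrt v\,d}{g}\cdot\frac1M\sum_{j=1}^MO_j^\top\mu_{h_j}.$$

**Theorem 4.1.** *We have $E\bar Y=\gamma\vartheta$ with $(1+2/d+t/v)^{-1/2}\le\gamma\le1$. For $w\in[0,1]$,*
$$d^{-1}E\|w\bar Y-\vartheta\|^2\le(1-\gamma w)^2t+\frac{w^2}{p},\qquad p=\frac{Mg}{vd}.\tag{4.1}$$
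*As $d\to\infty$, the quantizer can be chosen so that*

*(a) $g\ge(1-o(1))\,d\,(1-2^{-2c/d})$ if $c\to\infty$;*

*(b) $g\ge J_c-o(1)$ if $c$ is fixed.*

Rotation followed by rescaling is a known way to debias a quantizer; see [8, 14]. What we need is that the squared bias is $o(t)$ when $d\to\infty$ and $t/v\to0$, however large $M$ is.

### 4.2 The exact minimax risk

**Theorem 4.2.** *We always have $R^{\rm bb}\ge(1-o(1))V$. If $b\to\infty$, or if $mb=o(n^{1/(2\alpha+1)})$, then*
$$R\sim R^{\rm bb}\sim V.$$

No condition is placed on the growth of $m$. In these cases, neither interaction nor an unequal division of the budget improves the leading constant. The analogous fact about interaction for a known Gaussian source is due to [11].

### 4.3 Explicit constants

**Theorem 4.3.** *The following hold for all sequences $b\ge1$.*

*(i) If $b/N^{1/(2\alpha+1)}\to\infty$, then*
$$R\sim\{(2\alpha+1)L\}^{\frac1{2\alpha+1}}\Big(\frac{\alpha}{\alpha+1}\Big)^{\frac{2\alpha}{2\alpha+1}}N^{-\frac{2\alpha}{2\alpha+1}}.$$

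*(ii) If $b=o(N^{1/(2\alpha+1)})$ and $mb/n^{1/(2\alpha+1)}\to\infty$, then*
$$R\sim(\alpha+1)^{\frac{1-\alpha}{1+\alpha}}\,\alpha^{\frac{\alpha}{\alpha+1}}\,L^{\frac1{\alpha+1}}\,(NJ_b)^{-\frac{\alpha}{\alpha+1}}.$$

*(iii) If $mb=o(n^{1/(2\alpha+1)})$, then*
$$R\sim L\Big(\frac{\alpha}{mb\log2}\Big)^{2\alpha}.$$

The constant in (i) is Pinsker's, and the one in (iii) is the single-machine constant of [18]. Regime (ii) has no single-machine counterpart.

**Remark 4.1.** Take $b=1$ in (ii). Now give the same $m$ bits to only $m/b'$ machines, where $b'\to\infty$ slowly. By (3.3), the risk is divided by $(\pi\log2)^{\alpha/(\alpha+1)}$, although almost all the data are discarded. In particular, $R\sim V$ fails for $b=1$ in this regime.

**Remark 4.2.** One boundary case is not settled: $b$ bounded and $mb\asymp n^{1/(2\alpha+1)}$. There we prove only the lower bound of Theorem 4.2.

**Table 1.** Summary of the results for one-round protocols.

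| Budget | $b\to\infty$ | $b$ bounded |
|---|---|---|
| $b\gg N^{1/(2\alpha+1)}$ | Theorem 4.3(i) | does not occur |
| $b\asymp N^{1/(2\alpha+1)}$ | $V$ | does not occur |
| intermediate | Theorem 4.3(ii) | Theorem 4.3(ii) |
| $mb\asymp n^{1/(2\alpha+1)}$ | $V$ | lower bound only |
| $mb\ll n^{1/(2\alpha+1)}$ | Theorem 4.3(iii) | Theorem 4.3(iii) |

## 5. Conclusions

We have extended Pinsker's theorem to any number of machines under a bit constraint. When the local signal is weak, the ratio weighting of [12], applied to quantized estimates, is minimax including the constant. Our protocols use shared randomness and knowledge of $(\alpha,L)$, and we make no claim about their computing time.

## APPENDIX

### A.1 Proofs in Sections 3 and 4.1

**Proof of (3.3).** Let $e_k=E\operatorname{Var}(Z_k\mid Q)$. By the maximum entropy property of the normal law,
$$b\log2\ge I(Z;Q)\ge\tfrac12\sum_k\log(1/e_k)\ge\tfrac12\sum_k(1-e_k).$$
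This is the upper bound. The signs of $b$ coordinates give $J_b\ge2b/\pi$. The index of the largest of $2^b$ coordinates gives $J_b\ge(E\max_{k\le2^b}Z_k)^2\sim2b\log2$.

For $b=1$, a cell $A$ of probability $\Phi(x)$ has $\|EZ1_A\|\le\Phi'(x)$, with equality for half-spaces. Hence $J_1=\sup_x\Phi'(x)^2/\{\Phi(x)(1-\Phi(x))\}$. This supremum is the classical value $2/\pi$; see [7]. ∎

**Proof of Theorem 4.1.** Put $S_j=\sqrt d\,W_j/\|W_j\|$ and $C_j=O_j^\top\mu_{h_j}$. Given $W_j$, the vector $O_jS_j$ is uniform on the sphere. Therefore
$$E[\|C_j\|^2\mid W_j]=E[\langle C_j,S_j\rangle\mid W_j]=g.$$
The conditional law of $C_j$ is invariant under orthogonal maps fixing $S_j$, so $E[C_j\mid W_j]=(g/d)S_j$.

For $W\sim N(\nu,I_d)$ we have the standard identity $E[Wf(\|W\|^2)]=\nu\,Ef(\chi^2_{d+2}(\|\nu\|^2))$. It gives $\sqrt v\,ES_j=\gamma\vartheta$ with $\gamma=E\{d/\chi^2_{d+2}(dt/v)\}^{1/2}$. Jensen's inequality gives the lower bound on $\gamma$. The upper bound follows from $E\{1/\chi^2_{d+2}(\cdot)\}\le1/d$. The variables $(\sqrt v\,d/g)C_j$ are independent with second moment $vd^2/g$, and (4.1) follows.

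For (a), draw $2^c$ independent uniform unit vectors $u_h$ and let $Q(S)=\arg\max_h\langle u_h,S\rangle$. By Cauchy–Schwarz, $\sqrt g\ge E_S\max_h\langle u_h,S\rangle$. Let $c'=c-\sqrt c$ and $\rho^2=1-2^{-2c'/d}$. Then $\rho^2d\to\infty$ and $\rho^2d\le2c\log2$.

For a unit vector $e$ and $\sqrt{2/d}\le\rho<1$, the cap estimate of [3] states that
$$P(\langle u_1,e\rangle\ge\rho)\ge\frac{(1-\rho^2)^{(d-1)/2}}{6\rho\sqrt d}.$$
Thus $2^cP(\langle u_1,e\rangle\ge\rho)\to\infty$, and $\max_h\langle u_h,e\rangle\ge\rho$ with probability tending to one. The negative part of the maximum has mean at most $d^{-1/2}=o(\rho)$. Some codebook therefore has $g\ge(1-o(1))d\rho^2$. By concavity, $\rho^2\ge(c'/c)(1-2^{-2c/d})$.

For (b), take a nearly optimal quantizer in the definition of $J_c$, of dimension $d_0$, and apply it to the first $d_0$ coordinates of $S$. These converge in total variation to $N(0,I_{d_0})$ and have bounded second moments. Hence the cell probabilities and first moments converge. ∎

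### A.2 Preliminary results

**Rescaling.** Set
$$K=\min\{N^{\frac1{2\alpha+1}},\ (Nb)^{\frac1{2\alpha+2}},\ mb\},\qquad v=\frac{K^{2\alpha+1}}n,\qquad\beta=\frac{mb\log2}K.$$
Then $K\to\infty$ and
$$v\le m,\qquad v\le\beta/\log2,\qquad\beta\ge\log2,\tag{A.1}$$
with equality in at least one of the three.

From now on we multiply the data by $K^{\alpha+1/2}$ and write $\vartheta=K^{\alpha+1/2}\theta$. The noise variance becomes $v$, and the constraint becomes $K^{-1}\sum_k(k/K)^{2\alpha}\vartheta_k^2\le L$. The *rescaled loss* is $K^{-1}\|\hat\vartheta-\vartheta\|^2=K^{2\alpha}\|\hat\theta-\theta\|^2$. Put
$$r(t,p)=\tfrac12\log(1+tp)+\psi(p),\qquad\psi(p)=-\tfrac m2\log(1-pv/m),$$
with $\psi=\infty$ for $p\ge m/v$. Define
$$D(t,\beta)=\inf\Big\{\int\frac t{1+tp}:\ \int r(t,p)\le\beta\Big\},\qquad U(L,\beta)=\sup_{\int y^{2\alpha}t\le L}D(t,\beta).$$
A change of variables gives $V=K^{-2\alpha}U(L,\beta)$. We call the two integrals in $D$ the *distortion* and the *rate*, and we call $\int y^{2\alpha}t$ the *energy*. We use four elementary facts.

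- **(F1)** Both $t/(1+tp)$ and $r(t,p)$ are concave in $t$. For fixed $t>0$, both are convex functions of $\log(1+tp)$.
- **(F2)** $\psi(p)\ge pv/2$, and $\psi(p)\le pv$ when $pv\le m/2$.
- **(F3)** $t/(1+tp)=\min_w\{(1-w)^2t+w^2/p\}$.
- **(F4)** If $t$ has energy at most $L$, then $\int_0^y\log(1+t)\le y\log(1+Ly^{-2\alpha-1})+2\alpha y$.

For (F4), use $1+t(x)\le(y/x)^{2\alpha}\{1+(x/y)^{2\alpha}t(x)\}$ and Jensen's inequality.

**Lemma A.1.** *$U(L,\beta)$ is bounded below by a positive constant depending only on $L$. For $a\ge1$ and any $L',\beta'>0$,*
$$U(aL',\beta')\le aU(L',\beta'),\qquad U(L',\beta'/a)\le a^{2\alpha}U(L',\beta').$$

*Proof.* Take $t=L\,1_{(0,1]}$. The three possible equalities in (A.1) force, respectively, $p<1$, $\int p\le2\log2$, or $\int_0^1\log(1+Lp)\le2\log2$. In each case Jensen's inequality bounds the distortion below.

If $p$ is feasible for $t/a$, then $p/a$ is feasible for $t$, with $a$ times the distortion. This proves the first inequality. Dilating the frequency axis gives $U(L',\beta'/a)=U(a^{2\alpha+1}L',\beta')/a$, which proves the second. ∎

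**Blocks.** Fix a small $\eta>0$. The symbol $\varepsilon$ denotes quantities, depending only on $(\alpha,L,\eta)$, that vanish as $\eta\to0$. Constants $C_\eta$ depend on the same parameters. All $o(1)$ terms are for fixed $\eta$.

Let $q$ be the least integer with $\eta(1+\eta)^q\ge2/\eta$. Set
$$k_i=\lfloor\eta K(1+\eta)^i\rfloor,\quad y_i=k_i/K,\quad G_i=\{k_{i-1}<k\le k_i\},\quad d_i=|G_i|,\quad\lambda_i=d_i/K.$$
For large $K$ we have $\eta/2\le y_0\le\eta$, $y_q\ge1/\eta$, $y_i\le(1+2\eta)y_{i-1}$ and $\lambda_i\ge\eta^2/2$. We call $G_1\cup\dots\cup G_q$ the *window*.

For vectors $t,p\in[0,\infty)^q$, define $D_\eta(t,\beta)$ as before, with $\sum_i\lambda_i$ in place of the integrals. Let
$$\mathcal T(L)=\Big\{t\ge0:\sum_i\lambda_iy_{i-1}^{2\alpha}t_i\le L\Big\},\qquad U_\eta(L,\beta)=\sup_{t\in\mathcal T(L)}D_\eta(t,\beta).$$
Every $t\in\mathcal T(2L)$ has $t_i\le C_\eta$. For $\theta\in\Theta$, the block energies $t_i=\|\vartheta_{G_i}\|^2/d_i$ form a vector in $\mathcal T(L)$.

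**Lemma A.2.** *(a) For all $L',\beta'>0$, $U_\eta(L',\beta')\le(1+2\eta)^{2\alpha}U(L',\beta')$.*

*(b) For $L'\le L$, $U(L',\beta)\le(1+\varepsilon)U_\eta(L',\beta)+\varepsilon$.*

*Proof.* (a) Regard $t\in\mathcal T(L')$ as a step function on the intervals $(y_{i-1},y_i]$. Its energy is at most $(1+2\eta)^{2\alpha}L'$. By (F1), averaging $\log(1+t_ip)$ over an interval increases neither rate nor distortion. So $D_\eta(t,\beta')\le D(t,\beta')$, and Lemma A.1 applies.

(b) Let $t$ have energy at most $L'$, and let $\bar t\in\mathcal T(L')$ be its vector of interval averages. Take any $p$ feasible for $D_\eta(\bar t,\beta)$. Extend it by $1/2$ on $(0,y_0]$ and by $0$ beyond $y_q$.

On $(y_0,y_q]$, concavity shows that the rate and distortion of $t$ are at most those of $\bar t$. Elsewhere the distortion is at most $2\eta+L\eta^{2\alpha}$. The additional rate is at most $\varepsilon\beta$, by (F2), (F4) and (A.1). Hence $U(L',(1+\varepsilon)\beta)\le U_\eta(L',\beta)+\varepsilon$. Apply Lemma A.1. ∎

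### A.3 Proofs in Section 4.2: the lower bound

The entropy inequality below follows the CEO converse of [15], used for one-round protocols in [19]. The last assertion is a Fisher information bound of the type in [2].

**Lemma A.3.** *Let $G$ be a set of integers in $(\eta K/2,C_\eta K]$. Suppose $0<t_k\le C_\eta$ and $K^{-1}\sum_{k\in G}(k/K)^{2\alpha}t_k\le(1-\eta/2)L$. For every blackboard protocol there are numbers $D_k,p_k\ge0$ such that its rescaled maximal risk is at least $K^{-1}\sum_{k\in G}D_k-o(1)$, and*
$$\frac{t_k}{1+t_kp_k}\le D_k\le t_k,\qquad\sum_{k\in G}\Big\{\tfrac12\log\frac{t_k}{D_k}+\psi(p_k)\Big\}\le K\beta.$$
*For a one-round protocol, also $\sum_kp_k\le mJ_b/v$. The $o(1)$ term is uniform in the protocol and in $t$.*

*Proof.* Let $\vartheta_k\sim N(0,t_k)$ independently on $G$, and $\vartheta_k=0$ elsewhere. By Chebyshev's inequality, this prior puts mass $1-o(1)$ on the ellipsoid. We may project the estimator onto the ellipsoid, after which its rescaled loss on $G$ has second moment at most $C_\eta$. By Cauchy–Schwarz, the Bayes risk on $G$ exceeds the maximal risk by at most $o(1)$.

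Fix all random seeds at a value for which the Bayes risk is at most its average. The transcript $T$ is now a function of the data with at most $2^{mb}$ values. Each event $\{T=\tau\}$ is a product set in $(X_1,\dots,X_m)$. Hence the noise vectors $Z_1,\dots,Z_m$ are conditionally independent given $(\vartheta,T)$. Define
$$D_k=E\operatorname{Var}(\vartheta_k\mid T),\qquad\zeta_{jk}=E[Z_{jk}\mid\vartheta,T],\qquad p_k=v^{-1}\sum_jE\zeta_{jk}^2.$$

The Gaussian variable $A_k=\vartheta_k/t_k-v^{-1/2}\sum_jZ_{jk}$ is uncorrelated with every observation, hence independent of $T$. It follows that
$$1=E\big[(\vartheta_k-E[\vartheta_k\mid T])A_k\big]=E\big[(\vartheta_k-E[\vartheta_k\mid T])\,E[A_k\mid\vartheta,T]\big].$$
Conditional independence gives $E\zeta_{jk}\zeta_{j'k}=EZ_{jk}Z_{j'k}=0$ for $j\ne j'$. Also $E\vartheta_k\zeta_{jk}=0$. So $E[A_k\mid\vartheta,T]$ has second moment $1/t_k+p_k$, and Cauchy–Schwarz gives $D_k\ge t_k/(1+t_kp_k)$.

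Next, with $Z_G=(Z_{jk})_{j\le m,k\in G}$,
$$K\beta\ge I(\vartheta;T)+I(Z_G;T\mid\vartheta)\ge\sum_k\tfrac12\log\frac{t_k}{D_k}-\sum_{j,k}\tfrac12\log(1-E\zeta_{jk}^2).$$
By Jensen's inequality over $j$, the last term is at least $\sum_k\psi(p_k)$.

In a one-round protocol, $\zeta_{jk}=E[Z_{jk}\mid\vartheta,T_j]$, where $T_j$ is the message of machine $j$. Conditioning also on the noise outside $G$ can only increase $\sum_kE\zeta_{jk}^2$. After this conditioning, $T_j$ is a $b$-bit function of $(Z_{jk})_{k\in G}$. Thus $\sum_kE\zeta_{jk}^2\le J_b$. ∎

**Proof of the lower bound in Theorem 4.2.** Let $L'=(1-\eta)(1+2\eta)^{-2\alpha}L$ and $t\in\mathcal T(L')$. Apply Lemma A.3 with variance $t_i$ on $G_i$, omitting blocks where $t_i=0$.

For $k\in G_i$, define $p_k'\in[0,p_k]$ by $D_k=t_i/(1+t_ip_k')$. Then $\sum_i\sum_{k\in G_i}r(t_i,p_k')\le K\beta$. Averaging within blocks by (F1) gives $K^{-1}\sum_kD_k\ge D_\eta(t,\beta)$. Lemmas A.1 and A.2(b) now yield
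$$K^{2\alpha}R^{\rm bb}\ge U_\eta(L',\beta)-o(1)\ge(1-\varepsilon)U(L,\beta)-\varepsilon-o(1).$$
Since $U(L,\beta)$ is bounded below, letting $\eta\to0$ completes the proof. ∎

### A.4 Proofs in Section 4.2: the upper bound

We use two published results.

**Fact 1** (a consequence of the univariate minimax rate in [5]). *Suppose $M$ machines observe independent $N(\mu,\sigma^2)$ variables, with $|\mu|\le A$. Suppose each has at least one bit, and the total number of bits is at least $\log_2^+(2A/\sigma)+M_0+2$, where $1\le M_0\le M$. Then some one-round protocol has mean squared error at most $C\sigma^2/M_0$, with $C$ an absolute constant.*

**Fact 2** (Gaussian CEO achievability [6, 9]). *Let $M\ge1$, $t,v_0,\delta>0$ and $0\le p<M/v_0$. Put $\psi_0(p)=-\frac M2\log(1-pv_0/M)$. There are a dimension $d_0$, encoders $f_h:\mathbb R^{d_0}\to\{0,1\}^{c_h}$ for $h\le M$, and a decoder $F$ such that*
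$$\log2\sum_hc_h\le d_0\{\tfrac12\log(1+tp)+\psi_0(p)+\delta\},$$
$$E\|F(f_1(W_1),\dots,f_M(W_M))-\xi\|^2\le d_0\Big\{\frac t{1+tp}+\delta\Big\}.$$
*Here $\xi\sim N(0,tI_{d_0})$ and $W_h=\xi+\sqrt{v_0}Z_h$, with independent standard normal $Z_h$. For $v_0=0$ the same holds with $M=1$ and $\psi_0=0$, by Shannon's rate-distortion theorem.*

The decoder has finite range. Approximating the cells of the encoders by finite unions of boxes, we may therefore assume that the encoders are continuous Lebesgue-almost everywhere.

Number the available bits, or *slots*, from $1$ to $mb$. Slot $u$ belongs to machine $u\bmod m$.

**Lemma A.4.** *Using only the first $\varepsilon mb$ slots, one can estimate $(\vartheta_k)_{k\le k_0}$ in one round with rescaled risk at most $\varepsilon$.*

*Proof.* Cover these indices by the dyadic blocks $\{2^l\le k<2^{l+1}\}$ with $2^l\le\eta K$. They contain at most $2\eta K$ indices. The mean of $\vartheta_k^2$ on block $l$ is at most $A_l=L(K/2^l)^{2\alpha+1}$. Apply a shared Haar rotation to each block. Every rotated coordinate $\mu$ then has $E\mu^4\le3A_l^2$.

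If $v<1$, add private noise to make the noise variance one. Put $M_0=\lceil\max(v,1)\rceil$, which is at most $m$. Give each rotated coordinate $\lceil\log_2^+(2A_l)\rceil+M_0+2$ consecutive slots. These involve at least $M_0$ distinct machines. Apply Fact 1 with $A=A_l$, and clip the estimate to $[-A_l,A_l]$.

The mean squared error is at most $C+4E[\mu^2;|\mu|>A_l]\le C+12$. Rotating back, the rescaled risk is $O(\eta)$. The number of slots used is $O(\eta K\{\log(1/\eta)+v\})$. This is at most $\varepsilon mb$, because $K\le mb$ and $Kv\le mb$. ∎

**Proof of the upper bound in Theorem 4.2.** Use Lemma A.4 below the window. Estimate by zero above it, at rescaled cost at most $L\eta^{2\alpha}$. Let $\kappa$ be twice the slot fraction $\varepsilon$ of Lemma A.4, and put $\beta'=(1-2\kappa)\beta$.

We show that the remaining slots suffice to estimate the window with rescaled risk at most
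$$U_\eta((1+\eta)L,\beta')+\eta+o(1).\tag{A.2}$$
By Lemmas A.1 and A.2(a), this gives $K^{2\alpha}R\le(1+\varepsilon)U(L,\beta)+\varepsilon+o(1)$, which proves the theorem.

Passing to subsequences, we may assume that $v\to v_0\in[0,\infty]$, and that $m$ is constant or tends to infinity. If $mb=o(n^{1/(2\alpha+1)})$, then $v_0=0$. So whenever $v_0>0$ we have $b\to\infty$, and every machine eventually has at least $(1-\kappa)b$ free slots.

***Case 1: $v_0=\infty$.*** Let $\mathcal P=\{p\ge0:\sum_i\lambda_i\psi(p_i)\le\beta'\}$. This set is compact and convex, and it does not depend on $t$. The function $H(t,p)=\sum_i\lambda_it_i/(1+t_ip_i)$ is continuous, concave in $t$ and convex in $p$. It therefore has a saddle point $(t^*,p^*)$ on $\mathcal T(L)\times\mathcal P$. Since $\mathcal P$ contains every $p$ feasible for $D_\eta(t^*,\beta')$, we have $H(t^*,p^*)\le U_\eta(L,\beta')$.

Put $w_i=t_i^*p_i^*/(1+t_i^*p_i^*)$. The tangent plane of $H(\cdot,p^*)$ at $t^*$ is the left side of
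$$\sum_i\lambda_i\Big\{(1-w_i)^2t_i+\frac{w_i^2}{p_i^*}\Big\}\le H(t^*,p^*),\qquad t\in\mathcal T(L),\tag{A.3}$$
where $0/0=0$. The inequality is the first-order condition for the maximizer $t^*$.

On block $i$, all $m$ machines use the procedure of Theorem 4.1, with weight $w_i$ and
$$c_i=\Big\lceil\frac{d_i\psi(p_i^*)}{m\log2}\Big\rceil+\Big\lfloor\frac{\kappa b}{2q}\Big\rfloor$$
bits. Then $c_i\to\infty$ and, eventually, $\sum_ic_i\le(1-\kappa)b$.

We have $1-2^{-2c_i/d_i}\ge p_i^*v/m$. By Theorem 4.1(a), the precision in (4.1) is thus at least $(1-o(1))p_i^*$. Moreover $\gamma\to1$ uniformly over $\Theta$, because $t_i\le C_\eta$ and $v\to\infty$. Now (4.1) and (A.3) give (A.2).

***Case 2: $v_0<\infty$.*** One of the inequalities in (A.1) is an equality, so $m=O(K)$. Fix $\delta>0$, small in terms of $\eta$.

*Step 1: a finite list of codes.* Choose the number $M$ of encoders as follows.

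- If $v_0=0$, take $M=1$.
- If $v_0>0$ and $m$ is constant, take $M=m$.
- Otherwise, take a constant $M>v_0/\delta$ such that $\psi_0(p)\le pv_0/2+\delta/2$ on $[0,1/\delta]$.

Let $\Gamma$ be the set of multiples of $\delta$ in $[0,1/\delta]$ that are smaller than $M/v_0$. Eventually $\psi_0(p)\le\psi(p)+\delta$ for all $p\in\Gamma$.

Consider the vectors $\bar t\in\mathcal T((1+\eta)L)$ whose entries are positive multiples of $\delta$. Their number is bounded. For each of them, take a feasible $p$ within $\delta$ of the infimum $D_\eta(\bar t,\beta')$. Replace $p_i$ by the largest element of $\Gamma$ not exceeding $(p_i-\delta)_+$. This preserves feasibility. Eventually, it increases the distortion by at most $C_\eta\delta$.

To each possible pair $(\bar t_i,p_i)$ attach a code from Fact 2. Only finitely many codes occur along the whole sequence. Each has rate per coordinate at most $r(\bar t_i,p_i)+2\delta$.

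*Step 2: agreement without communication.* Machine $j$ computes $\hat t_{ij}=\|X_{j,G_i}\|^2/d_i-v$. Since $v$ and the $t_i$ are bounded, the chi-square tail bound gives
$$P(|\hat t_{ij}-t_i|>K^{-1/3})\le2\exp(-c_\eta K^{1/3})$$
for some $c_\eta>0$. With a shared uniform variable $\omega\in[0,1]$, the machine sets $\bar t_{ij}=\delta\lceil\hat t_{ij}/\delta+1+\omega\rceil$. If the resulting vector is not on the list, it uses a fixed default from the list.

Define $\bar t_i=\delta\lceil t_i/\delta+1+\omega\rceil\in[t_i+\delta,t_i+3\delta]$. For small $\delta$, the vector $\bar t$ is on the list. The probability that $t_i/\delta+\omega$ lies within $K^{-1/3}/\delta$ of an integer is $o(1)$. By a union bound and $m=O(K)$, all machines obtain $\bar t$ with probability $1-o(1)$, uniformly over $\Theta$. They report this vector in $O(1)$ reserved slots.

*Step 3: encoding.* Using a shared Haar matrix $O_i$ and a shared standard normal vector $\xi_i$, machine $j$ forms
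$$W_{ij}=O_iX_{j,G_i}+(\bar t_{ij}-\hat t_{ij})_+^{1/2}\xi_i.$$
Cut the coordinates of block $i$ into pieces of the code dimension $d_0$. The $O(1)$ leftover coordinates are estimated by zero, at rescaled cost $o(1)$. The server decodes each piece and applies $O_i^\top$. The total number of bits is at most $(1-2\kappa)mb+C_\eta\delta K+O(1)$.

If $v_0>0$, encoder $h$ for piece $a$ is run by machine $(a+h)\bmod m$. Each piece then uses $M$ distinct machines, and each machine carries a fraction $1/m$ of the bits, up to $O(1)$. Since $K\le mb$ and $b\to\infty$, this load is at most $(1-\kappa)b$ for small $\delta$.

If $v_0=0$, the code bits are placed consecutively in the free slots, of which there are enough. The owner of a slot encodes its own copy of the relevant piece and sends the required bit. This works for every $b\ge1$.

*Step 4: risk.* The decoders have finite range, so the rescaled loss on the window is bounded. We may therefore ignore the event that agreement fails, and analyze the protocol with $\bar t_{ij}$ replaced by $\bar t_i$.

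Condition on $\omega$, and put $\vartheta_i^\circ=O_i\vartheta_{G_i}+(\bar t_i-t_i)^{1/2}\xi_i$. Take any sequence of parameters, values of $\omega$ and pieces. Pass to a subsequence on which the code is fixed and $t_i$ converges.

On the given piece, $\vartheta_i^\circ$ converges in law to $N(0,\bar t_iI_{d_0})$. On the same piece,
$$W_{ij}=\vartheta_i^\circ+\sqrt v\,O_iZ_{j,G_i}+o_P(1),$$
and the vectors $O_iZ_{j,G_i}$ are standard normal, mutually independent and independent of $\vartheta_i^\circ$. The joint limit is the law in Fact 2. When $v_0=0$, all copies coincide in the limit.

The encoders are almost everywhere continuous, each input has a density in the limit, and fourth moments are bounded. So the mean squared error for $\vartheta_i^\circ$ is at most $\bar t_i/(1+\bar t_ip_i)+\delta+o(1)$ per coordinate. As the sequence was arbitrary, this bound is uniform.

Replacing $\vartheta_i^\circ$ by $O_i\vartheta_{G_i}$ changes the root mean squared error per coordinate by at most $\sqrt{3\delta}$. The rescaled risk on the window is therefore at most $U_\eta((1+\eta)L,\beta')+C_\eta\sqrt\delta+o(1)$. Taking $\delta$ small gives (A.2). ∎

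### A.5 Proofs in Section 4.3

For a cutoff $\tau>0$, write $w(y)=(1-(y/\tau)^\alpha)_+$. If $t$ has energy at most $L$, then $\int(1-w)^2t\le L\tau^{-2\alpha}$.

**Proof of Theorem 4.3(i).** The lower bound is Pinsker's theorem [10] for the pooled data. For the upper bound, note that $K=N^{1/(2\alpha+1)}$, $v=m$ and $\beta/m\to\infty$. Take $p=(1-\delta)1_{(0,\tau]}$. By (F4) its rate is $O(m)$, uniformly in $t$, so it is eventually feasible. By (F3),
$$U(L,\beta)\le L\tau^{-2\alpha}+\frac{2\alpha^2\tau}{(1-\delta)(\alpha+1)(2\alpha+1)}.$$
Let $\delta\to0$, take $\tau^{2\alpha+1}=L(\alpha+1)(2\alpha+1)/\alpha$, and apply Theorem 4.2. ∎

**Proof of Theorem 4.3(ii).** Here $K=(Nb)^{1/(2\alpha+2)}$, $v=mb/K\to\infty$ and $b=o(K)$. In particular $m\to\infty$. Put
$$P=\frac{mJ_b}{vK}=\frac{J_b}b,\qquad\tau=\Big\{\frac{(\alpha+1)^2LP}{\alpha}\Big\}^{\frac1{2\alpha+2}},\qquad\Delta=(\alpha+1)L\tau^{-2\alpha-1}.$$
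By (3.3), these are bounded away from zero and infinity. Since $K^{2\alpha+2}P=NJ_b$, the claim is that $K^{2\alpha}R\sim\Delta\tau=(\alpha+1)L\tau^{-2\alpha}$.

*Lower bound.* On $(0,\tau]$, let $t^*(y)=\Delta(\tau/y)^\alpha$ and $p^*=w/\Delta$. Then $t^*$ has energy $L$, $\int p^*=P$, and $t^*/(1+t^*p^*)=\Delta$. Convexity in $p$ gives
$$\frac{t^*}{1+t^*p}\ge\Delta-\Delta^2(p-p^*)\qquad\text{for all }p\ge0.$$
Apply Lemma A.3 with $t_k=(1-\eta)t^*(k/K)$ for $\eta K<k\le\tau K$. It gives $\sum_kp_k\le KP$. Since $D_k\ge(1-\eta)t^*/(1+t^*p_k)$ at $y=k/K$, summing yields
$$K^{2\alpha}R\ge(1-\eta)(\Delta\tau-2\Delta\eta)-o(1).$$

*Upper bound.* Passing to a subsequence, assume that $b$ is constant or tends to infinity. Use Lemma A.4 below the window and zero above it.

If $b$ is constant, all but $\varepsilon bm$ machines keep all their bits, and Theorem 4.1(b) applies to them. In this case $\varepsilon$ may depend on $b$. If $b\to\infty$, every machine keeps at least $(1-\varepsilon)b$ bits, and we use Theorem 4.1(a), $b=o(K)$ and (3.3). In both cases, at least $(1-\varepsilon)m$ machines can each serve one block with gain at least $(1-\varepsilon)J_b$.

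Put $w_i=w(y_{i-1})$ and $\Sigma=\sum_i\lambda_iw_i$. Then $\Sigma\le(1+2\eta)\alpha\tau/(\alpha+1)$. Assign these machines to blocks in proportion to $\lambda_iw_i$. Reserving $q=o(m)$ of them allows all numbers to be rounded up. Block $i$ then has precision at least $(1-\varepsilon)Pw_i/\Sigma$.

Since $\gamma\to1$ uniformly, (4.1) bounds the rescaled risk on the window by
$$L\tau^{-2\alpha}+(1+\varepsilon)\frac{\Sigma^2}P+o(1)\le(1+\varepsilon)(\alpha+1)L\tau^{-2\alpha}+o(1).$$
Let $\eta\to0$ in both bounds. ∎

**Proof of Theorem 4.3(iii).** Here $K=mb$, $\beta=\log2$ and $v\to0$. By Theorem 4.2, it suffices to show that $U(L,\beta)\to L(\alpha/\beta)^{2\alpha}$.

For the lower bound, let $\tau=\beta/\alpha$ and $t(y)=L\tau^{-1}y^{-2\alpha}$ on $(0,\tau]$. Every feasible $p$ has $\int_0^\tau\log(1+tp)\le2\beta$. Jensen's inequality gives
$$\int\frac t{1+tp}\ge\tau\exp\Big\{\frac1\tau\int_0^\tau\log t-\frac{2\beta}\tau\Big\}=L\tau^{-2\alpha}.$$

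For the upper bound, let $\tau=(1-\delta)\beta/\alpha$, and let $t$ have energy at most $L$. Where $y\le\tau$ and $t>0$, put
$$p=\min\Big\{\frac{(\tau/y)^{2\alpha}-1}{t},\ \frac1\delta\Big\},$$
and put $p=0$ elsewhere. By (F2), the rate is at most $\alpha\tau+\tau v/\delta$, which is eventually at most $\beta$. The distortion is at most
$$\int t\min\{1,(y/\tau)^{2\alpha}\}\,dy+\delta\tau\le L\tau^{-2\alpha}+\delta\tau.$$
Let $\delta\to0$. ∎

## References

1. Acharya, J., Canonne, C. L., Singh, A. V. and Tyagi, H. (2024). Optimal rates for nonparametric density estimation under communication constraints. *IEEE Trans. Inform. Theory* 70.
2. Barnes, L. P., Han, Y. and Özgür, A. (2020). Lower bounds for learning distributions under communication constraints via Fisher information. *J. Mach. Learn. Res.* 21(236).
3. Brieden, A., Gritzmann, P., Kannan, R., Klee, V., Lovász, L. and Simonovits, M. (2001). Deterministic and randomized polynomial-time approximation of radii. *Mathematika* 48.
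4. Cai, T. T. and Wei, H. (2022). Distributed nonparametric function estimation: optimal rate of convergence and cost of adaptation. *Ann. Statist.* 50.
5. Cai, T. T. and Wei, H. (2024). Distributed Gaussian mean estimation under communication constraints: optimal rates and communication-efficient algorithms. *J. Mach. Learn. Res.* 25(37).
6. Chen, J., Zhang, X., Berger, T. and Wicker, S. B. (2004). An upper bound on the sum-rate distortion function and its corresponding rate allocation schemes for the CEO problem. *IEEE J. Sel. Areas Commun.* 22.
7. Kipnis, A. and Duchi, J. C. (2022). Mean estimation from one-bit measurements. *IEEE Trans. Inform. Theory* 68.
8. Kipnis, A. and Reeves, G. (2021). Gaussian approximation of quantization error for estimation from compressed data. *IEEE Trans. Inform. Theory* 67.
9. Oohama, Y. (1998). The rate-distortion function for the quadratic Gaussian CEO problem. *IEEE Trans. Inform. Theory* 44.
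10. Pinsker, M. S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. *Probl. Inf. Transm.* 16.
11. Prabhakaran, V., Ramchandran, K. and Tse, D. (2004). On the role of interaction between sensors in the CEO problem. *Proc. Allerton Conference*.
12. Shang, Z., Hao, B. and Cheng, G. Nonparametric Bayesian aggregation for massive data. arXiv:1508.04175.
13. Szabó, B. and van Zanten, H. (2020). Adaptive distributed methods under communication constraints. *Ann. Statist.* 48.
14. Vargaftik, S., Ben-Basat, R., Portnoy, A., Mendelson, G., Ben-Itzhak, Y. and Mitzenmacher, M. (2021). DRIVE: one-bit distributed mean estimation. *NeurIPS*.
15. Wang, J., Chen, J. and Wu, X. (2010). On the sum rate of Gaussian multiterminal source coding: new proofs and results. *IEEE Trans. Inform. Theory* 56.
16. Yuan, D., Guo, T. and Huang, Z. (2025). Distributed nonparametric estimation: from sparse to dense samples per terminal. arXiv:2501.07879.
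17. Zaman, A. and Szabó, B. (2022). Distributed nonparametric estimation under communication constraints. Preprint.
18. Zhu, Y. and Lafferty, J. (2018). Quantized minimax estimation over Sobolev ellipsoids. *Inf. Inference* 7. arXiv:1503.07368.
19. Zhu, Y. and Lafferty, J. (2018). Distributed nonparametric regression under communication constraints. *ICML*. arXiv:1803.01302.
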